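\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\OP}{\mathrm{OP}}

\begin{document}

\title[Groups of orthogonality preservers: an elementary proof]{An elementary approach to one-parameter groups of orthogonality preservers on C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05; 47B49, Secondary 46L57; 46L70; 47D03.}
\keywords{C$^*$-algebra, orthogonality preserver, polar decomposition, triple derivation, one-parameter semigroup}

\begin{abstract}
We give a short and self-contained proof of the theorem of Garc\'es and Peralta describing the uniformly continuous one-parameter semigroups of orthogonality preserving operators on an arbitrary C$^*$-algebra. Starting from the spectral theorem, we show that if $T$ is a bounded linear bijection preserving orthogonality, then $|T^{**}(1)|$ is central and invertible, and $S_T=|T^{**}(1)|^{-1}T$ is a triple automorphism. The assignment $T\mapsto S_T$ is a group homomorphism, and the theorem follows from this fact and one chain of norm inequalities. No earlier structure theorem for orthogonality preservers, Jordan isomorphisms or derivations is assumed.
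\end{abstract}

\maketitle

\section{Introduction}

A basic question about preservers asks how much of the structure of a C$^*$-algebra is retained by a linear map which respects a single relation. The relation considered here is orthogonality: we write $a\perp b$ when $ab^*=b^*a=0$, and we call a linear map $T$ \emph{orthogonality preserving} if $T(a)\perp T(b)$ whenever $a\perp b$.\smallskip

Between $C(K)$-spaces, the bounded maps with this property are the weighted composition operators, as shown by W. Arendt \cite{Arendt}. M. Wolff \cite{Wolff} described the symmetric ones on unital C$^*$-algebras, together with their uniformly continuous semigroups. The description of a single operator was freed from both restrictions by M. Burgos, F.J. Fern\'andez-Polo, J.J. Garc\'es, J. Mart\'inez Moreno and A.M. Peralta \cite[Theorem 17]{BFGMP}. The corresponding result for semigroups is due to Garc\'es and Peralta \cite[Theorem 3.3]{GP}. They attach to each member of a family $\{T_t\}$ of orthogonality preserving bijections the element $h_t=T_t^{**}(1)$ and a triple automorphism $S_t$. They prove that $\{T_t\}$ is a uniformly continuous semigroup precisely when $\{S_t\}$ is one, $h_t$ is continuous at zero, and $h_{t+s}=T_t^{**}(h_s)$. The full statement is Theorem \ref{t main} below.\smallskip

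The proof in \cite{GP} starts from the structure theorem of \cite{BFGMP}. It also uses the triple multipliers of L.J. Bunce and C.-H. Chu \cite{BC}, R.V. Kadison's decomposition of Jordan $^*$-isomorphisms \cite{Kad}, and S. Pedersen's work on generators of groups of isometries \cite{PedS}. The semigroup law is transferred between $\{T_t\}$ and $\{S_t\}$ through an induction on iterated cubic roots, a strong$^*$ limit, and a family of auxiliary C$^*$-products depending on $t$. The later extension to JB$^*$-algebras \cite{GPJB} starts from the Jordan version of the same structure theorem.\smallskip

This note proves the theorem, including the existence of the maps $S_t$ and the form of their generator, with none of these tools. The point is to work with the modulus of $h=T^{**}(1)$, which is central for the \emph{original} product, instead of its range partial isometry.\smallskip

In Section \ref{sec 2} we obtain two quadratic identities from the spectral theorem. For a surjective $T$ they show directly that $|h|$ is central and invertible, and that $S_T=|h|^{-1}T$ is a triple homomorphism. The uniqueness of the polar decomposition then gives $S_{TU}=S_TS_U$. In Section \ref{sec 3} we identify the generator of a semigroup of triple automorphisms and deduce both implications of the theorem at once.\smallskip

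What is offered as new is the proof, and several of its ingredients have precedents. The identities in Lemma \ref{l squares} appear in \cite[Proposition 9]{GPPR}, where they are deduced from S. Goldstein's theorem on orthogonal forms \cite{Gold}. Approximation by spectral projections is a familiar method for such maps (cf. \cite{CKLW}), and our passage to the bidual is a variant of \cite[Lemma 8]{GPPR}. Theorem \ref{t polar} and Remark \ref{r multiplier} restate the implication $(a)\Rightarrow(b)$ of \cite[Theorem 2.7]{GP}, and the use of cubes to produce a multiplier is adapted from \cite[Lemma 2.4 and Proposition 2.5]{GP}. Proposition \ref{p generator} is also known. Its proof combines the splitting of a triple derivation in \cite{HMPR} with a direct argument for the case we need of A.M. Sinclair's theorem on Jordan derivations \cite{Sin}.

\subsection{Notation and definitions}

Let $A$ and $B$ be non-zero C$^*$-algebras, not necessarily unital. We write $A_{sa}$ and $A^+$ for the sets of self-adjoint and positive elements of $A$. We use the spectral theorem and the following textbook facts (see \cite{Tak}). The bidual $A^{**}$ is a von Neumann algebra, with weak$^*$ continuous involution and separately weak$^*$ continuous product, and $A_{sa}$ is weak$^*$ dense in $A^{**}_{sa}$. A von Neumann algebra is the norm closed span of its projections. The multiplier algebra $M(A)=\{x\in A^{**}: xA+Ax\subseteq A\}$ is a C$^*$-subalgebra of $A^{**}$ containing $1$.\smallskip

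\emph{A bounded operator $T:A\to B$ and its bitranspose will usually be denoted by the same letter.} The bitranspose is weak$^*$ continuous, and it is onto when $T$ is. For $b\in B^{**}$, the symbol $bT$ denotes the map $x\mapsto bT(x)$. The \emph{range partial isometry} of $h\in B^{**}$ is the factor $r$ in the polar decomposition $h=r|h|$.\smallskip

We set $x\circ y=\frac12(xy+yx)$, $M_x(y)=x\circ y$ and $\{x,y,w\}=\frac12(xy^*w+wy^*x)$. \emph{Jordan $^*$-homomorphisms} are the linear maps preserving $\circ$ and $^*$, \emph{triple homomorphisms} are those preserving $\{\cdot,\cdot,\cdot\}$, and \emph{triple derivations} are those satisfying
$$\delta\{x,y,w\}=\{\delta(x),y,w\}+\{x,\delta(y),w\}+\{x,y,\delta(w)\}.$$
Since $yxy=2y\circ(y\circ x)-y^2\circ x$, a Jordan $^*$-homomorphism preserves the product $yxy$, and so it is a triple homomorphism by polarization. Left or right multiplication by a unitary is a triple homomorphism too. We also recall that
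\begin{equation}\label{eq perp}
x\perp y\iff \{x,x,y\}=0.
\end{equation}
Indeed, if $xx^*y=-yx^*x$, then $f(xx^*)y=yf(-x^*x)$ for all polynomials $f$, hence for all continuous $f$. The choice $f(t)=\max(t,0)$ gives $xx^*y=0=yx^*x$, so $x\perp y$. The converse is clear.

\section{Polar decomposition of surjective orthogonality preservers}\label{sec 2}

Everything we need to know about orthogonality preservers comes from the next lemma.

\begin{lemma}\label{l squares}
Let $T:A\to B$ be a bounded linear operator preserving orthogonality, and let $h=T(1)\in B^{**}$. Then
\begin{equation}\label{eq squares}
T(x)^*T(x)=h^*T(x^2)\quad\hbox{and}\quad T(x)T(x)^*=T(x^2)h^*\qquad (x\in A^{**}_{sa}).
\end{equation}
\end{lemma}

\begin{proof}
Fix $a\in A^+$ and put $p_\lambda=\chi_{(\lambda,\infty)}(a)\in A^{**}$. Let $0<\mu\leq\lambda$. Given a real continuous function $f$ vanishing on a neighbourhood of $[0,\lambda]$, choose a real continuous $g$ with $g=1$ on $[0,\lambda]$ and $fg=0$. For $x\in A$, the elements $f(a)$ and $g(a)xg(a)$ lie in $A$ and are orthogonal, so
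$$T(f(a))\perp T\big(g(a)xg(a)\big).$$
By weak$^*$ continuity this holds for all $x\in A^{**}$. Take $x=1-p_\mu$, for which $g(a)xg(a)=x$, and let $f$ increase pointwise to $\chi_{(\lambda,\infty)}$ along a sequence. We obtain $T(p_\lambda)\perp h-T(p_\mu)$, and in particular
$$T(p_\mu)^*T(p_\lambda)=h^*T(p_\lambda).$$
The case $\mu=\lambda$ shows that the right-hand side is self-adjoint. Taking adjoints, we see that $T(p_\mu)^*T(p_\lambda)=h^*T(p_\mu p_\lambda)$ for all $\lambda,\mu>0$, in either order. Since the finite sums $\frac1n\sum_{k\geq1}p_{k/n}$ converge to $a$ in norm, $T(a)^*T(a)=h^*T(a^2)$.\smallskip

Polarization gives $T(x)^*T(y)+T(y)^*T(x)=h^*T(xy+yx)$ for $x,y\in A^+$. This extends to $A_{sa}$ by real bilinearity, and then to $A^{**}_{sa}$ by weak$^*$ continuity in one variable at a time. This proves the first identity. The second follows in the same way from $T(p_\lambda)T(p_\mu)^*=T(p_\lambda)h^*$, which is the other half of the relation $T(p_\lambda)\perp h-T(p_\mu)$.
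\end{proof}

For a surjective operator, these identities allow us to divide by $h$.

\begin{theorem}\label{t polar}
Let $T:A\to B$ be a surjective bounded linear operator preserving orthogonality. Let $h=T(1)$, $c=|h|$, and let $r$ be the range partial isometry of $h$. Then:
\begin{enumerate}[$(a)$]
\item $h$ is normal and invertible, $c$ is central in $B^{**}$, and $r$ is unitary;
\item $J=h^{-1}T$ is a unital Jordan $^*$-homomorphism from $A^{**}$ onto $B^{**}$;
\item $c\in M(B)$, and $S=c^{-1}T=rJ$ is a triple homomorphism with $S(A)=B$;
\item for every $x\in A^{**}$ we have $h^*S(x)=S(x^*)^*h$, $hS(x^*)^*=S(x)h^*$ and
$$T(x)=hr^*S(x)=S(x)r^*h,$$
and the last formula determines $S(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ By \eqref{eq squares}, the elements $h^*T(x)$ and $T(x)h^*$ are positive when $x\geq 0$, and hence self-adjoint when $x\in A^{**}_{sa}$. For such $x$,
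$$hh^*T(x)=hT(x)^*h=T(x)h^*h.$$
By linearity and surjectivity, $hh^*b=bh^*h$ for all $b\in B^{**}$. Taking $b=1$ shows that $h$ is normal, and then the same identity says that $c^2$, and hence $c$, is central.\smallskip

Write $1=u+iv$, where $u=T(x)$, $v=T(y)$ and $x,y\in A^{**}_{sa}$. Then
$$1\leq (u+iv)^*(u+iv)+(u-iv)^*(u-iv)=2(u^*u+v^*v)=2h^*T(x^2+y^2).$$
Thus the normal element $h^*$ has a right inverse, so it is invertible. Consequently $r=hc^{-1}$ is unitary.\smallskip

$(b)$ The map $J$ is unital and onto. For $x\in A^{**}_{sa}$, the element $J(x)=c^{-2}h^*T(x)$ is self-adjoint, and
$$J(x)^2=J(x)^*J(x)=c^{-2}T(x)^*T(x)=c^{-2}h^*T(x^2)=J(x^2).$$

$(c)$ By $(a)$ and $(b)$, $S=rJ$ is a triple homomorphism. Therefore
$$c^2T(a^3)=c^3S\{a,a,a\}=\{T(a),T(a),T(a)\}\in B\qquad(a\in A^+).$$
The cubes of positive elements span $A$, so $Bc^2=c^2B\subseteq B$. Hence $c^2$, and with it $c$ and $c^{-1}$, belong to $M(B)$, and $S(A)=c^{-1}B=B$. Being weak$^*$ continuous, $S$ is the bitranspose of its restriction to $A$, in agreement with our notation.\smallskip

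$(d)$ Both sides of the first identity equal $cJ(x)$, and both sides of the second equal $crJ(x)r^*$. The rest holds because $hr^*=r^*h=c$ is central and invertible.
\end{proof}

\begin{remark}\label{r multiplier}
Although we shall not need it, $r$ and $h=rc$ are multipliers as well. If $b=S(a)\in B^+$ with $a\in A$, then $m=rb^2+b^2r=2S\{1,a,a\}$ and $n=brb=(S\{a,1,a\})^*$ lie in $B$. So do $rb^3=mb-bn$ and $b^3r=bm-nb$.
\end{remark}

Let $\OP(A)$ denote the set of all orthogonality preserving bounded linear bijections on $A$. For $T\in\OP(A)$ we write $c_T$, $J_T$ and $S_T$ for the objects in Theorem \ref{t polar}.

\begin{proposition}\label{p hom}
The set $\OP(A)$ is a group under composition. For $T,U\in\OP(A)$, the map $S_T$ is an isometric triple automorphism of $A$, and
$$S_{TU}=S_TS_U.$$
\end{proposition}

\begin{proof}
By Theorem \ref{t polar}, $S=S_T$ is a bounded triple automorphism of $A$. From $\|S(x)\|^3=\|S\{x,x,x\}\|\leq\|S\|\,\|x\|^3$ we get $\|S\|\leq1$. The same applies to $S^{-1}$, so $S$ is isometric. If $T(x)\perp T(y)$, then $S(x)\perp S(y)$, and $x\perp y$ by \eqref{eq perp}. Thus $\OP(A)$ is closed under inverses, and it is clearly closed under products.\smallskip

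Let $J=J_T$, let $e\in A^{**}$ be a central projection, and consider the projection $f=J(e)$. Applying $J$ to $x=exe+(1-e)x(1-e)$ we get
$$J(x)=fJ(x)f+(1-f)J(x)(1-f)\qquad(x\in A^{**}),$$
so $f$ is central. By linearity and continuity, $J(w)$ is central for every central $w$, and then $J(wx)=J(w\circ x)=J(w)J(x)$. With $w=c_U$ this yields
$$TU=d\,S_TS_U,\quad\hbox{where } d=c_TJ(c_U)\hbox{ is central and positive.}$$
The element $v=S_TS_U(1)$ satisfies $vv^*v=v$, and it is invertible because $dv=TU(1)$ is. Hence $v$ is unitary. It follows that $c_{TU}=|dv|=d$, that is, $S_{TU}=S_TS_U$.
\end{proof}

\section{One-parameter groups of orthogonality preservers}\label{sec 3}

A family $\{T_t:t\geq0\}$ of bounded operators on a Banach space is a \emph{uniformly continuous one-parameter semigroup} if $T_0=Id$, $T_{t+s}=T_tT_s$ for $s,t\geq 0$, and $\|T_t-Id\|\to0$ as $t\to0$. Equivalently, $T_t=e^{tR}$ for a bounded operator $R$ \cite[Proposition 3.1.1]{BR}. Whenever we are given a family of bijections indexed by $t\geq0$, we extend it to $\mathbb R$ by $T_{-t}=T_t^{-1}$. For a uniformly continuous semigroup this produces the group $\{e^{tR}:t\in\mathbb R\}$.\smallskip

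We deal first with the generator of a semigroup of triple automorphisms.

\begin{proposition}\label{p generator}
Let $\{S_t=e^{t\delta}:t\geq0\}$ be a uniformly continuous one-parameter semigroup of triple automorphisms of $A$. Then $\delta$ is a triple derivation, the element $z=\delta(1)\in A^{**}$ satisfies $z^*=-z$, and $D=\delta-M_z$ is a $^*$-derivation on $A^{**}$.
\end{proposition}

\begin{proof}
Differentiating $S_t\{x,y,w\}=\{S_t(x),S_t(y),S_t(w)\}$ at $t=0$ shows that $\delta$ is a triple derivation on $A$. By weak$^*$ continuity it is one on $N=A^{**}$. Evaluation at $\{1,1,1\}$ gives $z=2z+z^*$, so $z^*=-z$. Left and right multiplication by $z$ are then triple derivations, since they generate the multiplications by the unitaries $e^{tz}$. Hence $D$ is a triple derivation with $D(1)=0$. Applying it to $x^*=\{1,x,1\}$ and to $yxy=\{y,x^*,y\}$, we get $D(x^*)=D(x)^*$ and
\begin{equation}\label{eq yxy}
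D(yxy)=D(y)xy+yD(x)y+yxD(y)\qquad(x,y\in N).
\end{equation}

It remains to show that $D(px)=D(p)x+pD(x)$ for each projection $p\in N$. Put $q=1-p$. By \eqref{eq yxy}, $D(p)=D(p)p+pD(p)$. Thus $pD(p)p=0$, and $D(p)=wp-pw$ for $w=D(p)p-pD(p)$. The map $E(x)=D(x)-(wx-xw)$ differs from $D$ by a derivation, satisfies \eqref{eq yxy}, and vanishes at $p$ and $q$. We have to prove that $E(px)=pE(x)$.\smallskip

By \eqref{eq yxy}, $E(pxp)=pE(x)p$ and $E(qxq)=qE(x)q$. In particular, if $x\in pNq$, then $pE(x)p=qE(x)q=0$. For such $x$, the element $y=pE(x)^*q$ satisfies $xy=yx=0$, so \eqref{eq yxy} reads $0=yE(x)y=yy^*y$. Hence $qE(x)p=y^*=0$, and $E(x)\in pNq$. By symmetry $E(qNp)\subseteq qNp$. Thus $E$ leaves each of the four corners determined by $p$ invariant, and so it commutes with $x\mapsto px$.
\end{proof}

We can now prove the theorem of Garc\'es and Peralta. Bitransposes are displayed in its statement to ease the comparison with \cite[Theorem 3.3]{GP}.

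\begin{theorem}\label{t main}
Let $A$ be a C$^*$-algebra, and let $\{T_t:t\geq0\}\subseteq\OP(A)$ with $T_0=Id$. Put $h_t=T_t^{**}(1)$, and let $r_t$ be its range partial isometry. For each $t$ there is a unique triple automorphism $S_t$ of $A$ such that $h_t^*S_t(x)=S_t(x^*)^*h_t$, $h_tS_t(x^*)^*=S_t(x)h_t^*$ and
$$T_t(x)=h_tr_t^*S_t(x)=S_t(x)r_t^*h_t\qquad(x\in A).$$
Each $S_t$ is a surjective isometry, and the following statements are equivalent:
\begin{enumerate}[$(a)$]
\item $\{T_t:t\geq0\}$ is a uniformly continuous one-parameter semigroup;
\item $\{S_t:t\geq0\}$ is a uniformly continuous one-parameter semigroup, $t\mapsto h_t$ is continuous at zero, and
\begin{equation}\label{eq cocycle}
h_{t+s}=h_tr_t^*S_t^{**}(h_s)=T_t^{**}(h_s)\qquad(s,t\in\mathbb R).
\end{equation}
\end{enumerate}
In this case there are a triple derivation $\delta$ on $A$, a $^*$-derivation $D$ on $A^{**}$ and an element $z=-z^*\in A^{**}$ such that $S_t=e^{t\delta}$ and $S_t^{**}=e^{t(D+M_z)}$ for all $t\in\mathbb R$. For $(b)\Rightarrow(a)$ it suffices to assume $(b)$ for non-negative parameters.
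\end{theorem}

\begin{proof}
By Proposition \ref{p hom}, $T_t\in\OP(A)$ for every real $t$. The same proposition and Theorem \ref{t polar} show that $S_t=S_{T_t}$ has the stated properties, that $S_{-t}=S_t^{-1}$, and that the second equality in \eqref{eq cocycle} always holds.\smallskip

An operator $T\in\OP(A)$ is determined by the pair $(S_T,T(1))$, because $T=|T(1)|\,S_T$. By Proposition \ref{p hom}, the pair corresponding to $T_tT_s$ is $(S_tS_s,T_t(h_s))$. Hence, for any given $s,t\in\mathbb R$,
$$T_{t+s}=T_tT_s\iff S_{t+s}=S_tS_s\ \hbox{ and }\ h_{t+s}=T_t(h_s).$$
Next, $T_t-S_t=(|h_t|-1)S_t$, where $S_t$ is isometric and $h_t$ is normal. Therefore
\begin{equation}\label{eq norms}
\|T_t-S_t\|\leq\big\||h_t|-1\big\|\leq\|h_t-1\|\leq\|T_t-Id\|.
\end{equation}
It follows that, as $t\to0$ from one side or from both,
$$\|T_t-Id\|\to0\iff\|S_t-Id\|\to0\ \hbox{ and }\ \|h_t-1\|\to0.$$
If $(a)$ holds, then $T_t=e^{tR}$ for all real $t$, and the two equivalences give $(b)$. Read from right to left for $s,t\geq0$, they give $(b)\Rightarrow(a)$. The assertion on $\delta$, $D$ and $z$ is Proposition \ref{p generator}.
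\end{proof}

The elements $h_t$ need not form a group \cite[Remark 3.5]{GP}. We close by noting that their moduli always do. A related decomposition, for maps which are triple derivable at orthogonal pairs, was found by A. Ben Ali Essaleh and A.M. Peralta \cite{EP}.

\begin{corollary}\label{c moduli}
If the equivalent statements in Theorem \ref{t main} hold, there is a self-adjoint central element $k\in M(A)$ such that $|h_t|=e^{tk}$ and $T_t=e^{tk}e^{t\delta}$ for all $t\in\mathbb R$.
\end{corollary}

\begin{proof}
For a central projection $e\in A^{**}$ we have $(1-2e)D(e)=0$, so $D(e)=0$. Thus $D$ vanishes on the center of $A^{**}$. Consequently $\delta=D+M_z$, and hence each $S_t$, commutes with multiplication by central elements. Writing $c_t=|h_t|\in M(A)$, we get $c_{t+s}S_{t+s}=T_tT_s=c_tc_sS_{t+s}$, so $c_{t+s}=c_tc_s$. The map $t\mapsto\log c_t$ is additive, and it is continuous at zero by \eqref{eq norms}. Hence $\log c_t=tk$, where $k=\log c_1$.
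\end{proof}

\begin{remark}
Suppose in addition that every $T_t$ is symmetric, that is, $T_t(x^*)=T_t(x)^*$. Then the unitaries $r_t=S_t(1)$ are self-adjoint and tend to $1$, so they equal $1$ for small $t$. Hence $z=0$, and $\delta$ is a $^*$-derivation on $A$. Corollary \ref{c moduli} then becomes Wolff's theorem \cite[Theorem 2.6]{Wolff}, in the non-unital form of \cite[Corollary 3.4]{GP}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arendt} W. Arendt, Spectral properties of Lamperti operators, \emph{Indiana Univ. Math. J.} \textbf{32} (1983), 199--215.

\bibitem{EP} A. Ben Ali Essaleh, A.M. Peralta, A linear preserver problem on maps which are triple derivable at orthogonal pairs, arXiv:2009.10336.

\bibitem{BR} O. Bratteli, D.W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed., Springer, New York, 1987.

\bibitem{BC} L.J. Bunce, C.-H. Chu, Compact operations, multipliers and Radon--Nikod\'ym property in JB$^*$-triples, \emph{Pacific J. Math.} \textbf{153} (1992), 249--265.

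\bibitem{BFGMP} M. Burgos, F.J. Fern\'andez-Polo, J.J. Garc\'es, J. Mart\'inez Moreno, A.M. Peralta, Orthogonality preservers in C$^*$-algebras, JB$^*$-algebras and JB$^*$-triples, \emph{J. Math. Anal. Appl.} \textbf{348} (2008), 220--233.

\bibitem{CKLW} M.A. Chebotar, W.-F. Ke, P.-H. Lee, N.-C. Wong, Mappings preserving zero products, \emph{Studia Math.} \textbf{155} (2003), 77--94.

\bibitem{GP} J.J. Garc\'es, A.M. Peralta, One-parameter groups of orthogonality preservers on C$^*$-algebras, arXiv:2004.04155.

\bibitem{GPJB} J.J. Garc\'es, A.M. Peralta, One-parameter groups of orthogonality preservers on JB$^*$-algebras, arXiv:2010.08129.

\bibitem{GPPR} J.J. Garc\'es, A.M. Peralta, D. Puglisi, M.I. Ram\'irez, Orthogonally additive, orthogonality preserving, holomorphic mappings between C$^*$-algebras, arXiv:1310.0407.

\bibitem{Gold} S. Goldstein, Stationarity of operator algebras, \emph{J. Funct. Anal.} \textbf{118} (1993), 275--308.

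\bibitem{HMPR} T. Ho, J. Mart\'inez-Moreno, A.M. Peralta, B. Russo, Derivations on real and complex JB$^*$-triples, \emph{J. London Math. Soc. (2)} \textbf{65} (2002), 85--102.

\bibitem{Kad} R.V. Kadison, Isometries of operator algebras, \emph{Ann. of Math.} \textbf{54} (1951), 325--338.

\bibitem{PedS} S. Pedersen, Groups of isometries on operator algebras, \emph{Studia Math.} \textbf{90} (1988), 103--116.

\bibitem{Sin} A.M. Sinclair, Jordan homomorphisms and derivations on semisimple Banach algebras, \emph{Proc. Amer. Math. Soc.} \textbf{24} (1970), 209--214.

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer, New York, 1979.

\bibitem{Wolff} M. Wolff, Disjointness preserving operators on C$^*$-algebras, \emph{Arch. Math. (Basel)} \textbf{62} (1994), 248--253.

\end{thebibliography}

\end{document}
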